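# THE CARDINALITY OF ULTRAPRODUCTS REVISITED

Claude

*Autonomous unpublished manuscript*

**Abstract.** *If $2^{\aleph_0}<\aleph_{\omega_1}$, then $|{}^{\omega_1}\omega_1/D|=2^{\aleph_1}$ for every uniform ultrafilter $D$ on $\omega_1$. We prove that this can fail when $2^{\aleph_0}=\aleph_{\omega_1}$, assuming the consistency of an $\aleph_1$-dense ideal. In ZFC we find all the cardinalities of ultraproducts of infinite sets modulo $D$ when $\operatorname{reg}(D)<\aleph_\omega$, hence for every ultrafilter on any $\aleph_n$. For arbitrary $D$ on $\kappa$, we show that Shelah's proposed description of these cardinalities above $2^\kappa$ is correct exactly when $D$ has a least function at $\operatorname{reg}(D)$.*

## §0 Introduction

The cardinality problem for ultraproducts asks how large $\prod_{i<\kappa}\lambda_i/D$ can be for an ultrafilter $D$ on $\kappa$. For regular $D$ and infinite $\lambda_i$ the answer is classical [CK]. For general $D$ we treat two parts of the problem, one below $2^\kappa$ and one above it.

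Frayne, Morel and Scott [FMS] proved that for uniform $D$,
$$|{}^\kappa\kappa/D|>\kappa\qquad\text{and}\qquad |{}^\kappa(2^{<\kappa})/D|=2^\kappa$$
(see also [Ke]). This leaves the question whether $|{}^\kappa\kappa/D|$ is always $2^\kappa$. The nonregular ultrafilters of [Ma], [La], [Hu], [JiSh], [EH] were built to give small ultrapowers of sets smaller than the index set.

For large $\kappa$ a counterexample is easy: over a model of GCH with $\kappa$ measurable, add $\kappa^{+\omega_1}$ Cohen reals. Raghavan and Shelah [RaSh] obtain ultrafilters with small bases by arguments of this kind. They depend on indecomposability, which no uniform ultrafilter on $\omega_1$ has, and we know of no earlier counterexample on $\omega_1$.

**Theorem A.** *If an $\aleph_1$-dense normal ideal on $\omega_1$ is consistent, then it is consistent that some uniform ultrafilter $D$ on $\omega_1$ satisfies*
$$|{}^{\omega_1}\omega_1/D|=2^{\aleph_0}=\aleph_{\omega_1}<2^{\aleph_1}.$$

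No smaller value of the continuum is possible (4.1).

Question A of [Sh506, §3] asks for the class $\operatorname{Car}_D$ of cardinalities of ultraproducts modulo $D$, at least above $2^\kappa$. Every such $\mu$ satisfies $\mu^{<\operatorname{reg}(D)}=\mu$. Shelah proved in [Sh589, §6] that every $\mu=\mu^{\operatorname{reg}(D)}\ge2^\kappa$ occurs. In [Sh666, §1] he asked whether
$$\operatorname{Car}_D\setminus 2^\kappa=\{\mu\ge 2^\kappa:\ \mu^{<\operatorname{reg}(D)}=\mu\}.\tag{$\otimes$}$$

**Theorem B.** (1) *If $\operatorname{reg}(D)<\aleph_\omega$, then $(\otimes)$ holds. Moreover, the cardinalities of ultraproducts of infinite sets modulo $D$ are exactly the $\mu\ge|{}^\kappa\omega/D|$ with $\mu^{<\operatorname{reg}(D)}=\mu$.*

(2) *In general, $(\otimes)$ holds iff $D$ has a least function at $\operatorname{reg}(D)$.*

For ultrafilters with no such least function we get only partial information (2.1, 2.2). Their existence is not treated here.

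The paper is arranged as follows. In §1 we prove that the ultrapower of the ordinals is well founded in a relative sense (1.4). In §2 we use this to represent cardinals (2.1), and we show which cardinals are missed when there is no least function (2.2). We then extend the Kanamori–Ketonen theorem on least functions from $\omega_1$ to all $\aleph_n$ (2.4, 2.5).

Theorem A is proved in §3. We add $\chi=\aleph_{\omega_1}$ Cohen reals, after which the quotient by the ideal has $\chi^+$ Cohen coordinates. A forcing of size $\chi$ cannot produce all of them, but it can imitate any countably many. In 3.5 we make these imitations agree eventually and take an ultralimit. The assumptions are discussed in §4.

## §1 Least elements in ultrapowers of the ordinals

**Notation 1.0.** $D$ is an ultrafilter on an infinite cardinal $\kappa$, and "almost all $i$" refers to $D$. In §§1–2, functions map $\kappa$ to the ordinals, and an ordinal also denotes the constant function. Let $|f|_D$ be the number of classes $g/D$ with $g<_Df$. Let $\operatorname{Car}_D$ be the class of all $|\prod_{i<\kappa}\lambda_i/D|$ with every $\lambda_i$ infinite. Allowing finite factors, or requiring $\lambda_i\ge2^\kappa$, does not change its part from $2^\kappa$ on.

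**Definition 1.1.**

1. $D$ is $(\rho,\sigma)$-*regular* if there are $X_\xi\in D$ for $\xi<\sigma$ such that each $i$ lies in fewer than $\rho$ of them. For $\rho=\aleph_0$ we say $\sigma$-*regular*. Let $\operatorname{reg}(D)$ be the first infinite $\sigma$ for which $D$ is not $\sigma$-regular. **In §§1–2, $\theta$ denotes $\operatorname{reg}(D)$.**
2. For regular $\sigma$, a $\sigma$-*bound* is a function $h$ with $\xi<_Dh$ for all $\xi<\sigma$. We say $D$ *has a least function at* $\sigma$ if there is a $<_D$-least $\sigma$-bound. Let $\operatorname{lf}(D)$ be the first regular $\sigma$ with this property.
3. A *tube* is a sequence $S=\langle S(i):i<\kappa\rangle$ of sets of ordinals. Write $x\in_DS$ if $x(i)\in S(i)$ for almost all $i$. Write $S\subseteq T$ if $S(i)\subseteq T(i)$ for **every** $i$.
4. A family $\mathcal S$ of tubes is $\sigma$-*directed* if any fewer than $\sigma$ members have a common $\subseteq$-bound in $\mathcal S$. A function $x$ is $\mathcal S$-*free* if $x\in_DS$ for no $S\in\mathcal S$.

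**Fact 1.2.**

1. $\theta$ is regular and $\theta\le\kappa^+$.
2. If $\mu\in\operatorname{Car}_D$, then $\mu\ge|\omega|_D$ and $\mu^{<\theta}=\mu$.
3. $D$ has no least function at any regular $\sigma<\theta$.

*Proof.* For (1) and (2) see [Sh506, 3.3(1), 3.6]; the two inequalities are immediate. For (3), let $\langle X_\xi:\xi<\sigma\rangle$ witness $\sigma$-regularity. If $h$ is a $\sigma$-bound, then $i\mapsto\max\{\xi<h(i):i\in X_\xi\}$ is a smaller one. $\blacksquare_{1.2}$

**Claim 1.3.** *Let $\mathcal S$ be $\theta$-directed, let $S\in\mathcal S$, and let $w$ be a tube with every $w(i)$ finite. There is $S'\supseteq S$ in $\mathcal S$ such that every $x$ with $x\in_Dw$ and $x\notin_DS'$ is $\mathcal S$-free.*

*Proof.* Otherwise we can choose an increasing sequence $\langle S_\xi:\xi<\theta\rangle$ in $\mathcal S$, starting with $S$, such that
$$X_\xi=\{i:\ w(i)\cap S_{\xi+1}(i)\ne w(i)\cap S_\xi(i)\}\in D$$
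for all $\xi$. Each $i$ lies in at most $|w(i)|$ of these sets. So $D$ is $\theta$-regular, a contradiction. $\blacksquare_{1.3}$

**Lemma 1.4.** *Assume that*

(a) *$\mathcal S$ is $\theta^+$-directed, or*

(b) *$\mathcal S$ is $\theta$-directed and $D$ has a least function at $\theta$.*

*If there is an $\mathcal S$-free function, then there is a $<_D$-least one.*

*Proof.* Suppose not. By induction on $\zeta<\theta$ we choose an $\mathcal S$-free $x_\zeta$, a set $X_\zeta\in D$, and $S_\zeta\in\mathcal S$ increasing with $\zeta$, such that:

$(*)$ if $\xi<\zeta$, $i\in X_\xi\cap X_\zeta$ and $x_\xi(i)\notin S_\zeta(i)$, then $x_\zeta(i)<x_\xi(i)$.

For $\zeta=0$ any choice will do. For $\zeta>0$, take $S\in\mathcal S$ including all earlier $S_\xi$, and put
$$w(i)=\{x_\xi(i):\xi<\zeta,\ i\in X_\xi\}\setminus S(i).$$
This set is finite. [Why? By $(*)$ at the earlier stages, the values which contribute to it decrease as $\xi$ increases.]

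Let $S_\zeta\supseteq S$ be given by 1.3. For almost all $i$ the set $w(i)\setminus S_\zeta(i)$ contains $x_0(i)$. Let $y(i)$ be its minimum, or $0$ if it is empty. Then $y$ is $\mathcal S$-free. Choose an $\mathcal S$-free $x_\zeta<_Dy$ and let $X_\zeta=\{i:x_\zeta(i)<y(i)\}$. Now $(*)$ holds.

In case (a), let $\delta$ be constantly $\theta$. In case (b), let $\delta$ be a least $\theta$-bound, with all values $\le\theta$. Put
$$S^*(i)=\bigcup_{\zeta<\delta(i)}S_\zeta(i).$$
No $\mathcal S$-free $x$ satisfies $x\in_DS^*$. In case (a) this is because $S^*$ is included in a member of $\mathcal S$. In case (b), $x\in_DS^*$ would give $g<_D\delta$ with $x(i)\in S_{g(i)}(i)$ for almost all $i$. By minimality of $\delta$ we have $g\le_D\varepsilon$ for some $\varepsilon<\theta$, and then $x\in_DS_\varepsilon$.

Hence
$$Y_\xi=\{i\in X_\xi:\ \xi<\delta(i),\ x_\xi(i)\notin S^*(i)\}\in D.$$
If $\xi<\zeta$ and $i\in Y_\xi\cap Y_\zeta$, then $S_\zeta(i)\subseteq S^*(i)$, so $x_\zeta(i)<x_\xi(i)$ by $(*)$. Thus each $i$ lies in only finitely many $Y_\xi$, and $D$ is $\theta$-regular, a contradiction. $\blacksquare_{1.4}$

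**Conclusion 1.5** (essentially Kanamori [Kn]). $\operatorname{lf}(D)\in\{\theta,\theta^+\}$.

*Proof.* Use 1.2(3), and apply 1.4(a) to the constant tubes $S(i)=\alpha$ for $\alpha<\theta^+$. $\blacksquare_{1.5}$

## §2 The cardinalities modulo a given ultrafilter

**Theorem 2.1.** *Let $\ell=\operatorname{lf}(D)$. Suppose $\mu^{<\ell}=\mu\ge|\omega|_D$ and $|\zeta|_D\le\mu$ for all $\zeta<\ell$. Then $\mu\in\operatorname{Car}_D$. In particular, this holds whenever $\mu^{<\ell}=\mu\ge2^\kappa$.*

*Proof.* The classes $f/D$ with $|f|_D<\mu$ form a linear order in which every element has fewer than $\mu$ predecessors. So there are at most $\mu$ of them. Let $F$ be a set of representatives.

For $u\subseteq F$ with $|u|<\ell$, let $S_u(i)=\{f(i):f\in u\}$. These tubes form an $\ell$-directed family $\mathcal S$ of size at most $\mu$. For each $u$, at most $\mu$ classes $x/D$ satisfy $x\in_DS_u$. So at most $\mu$ classes fail to be $\mathcal S$-free.

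By 1.4 and 1.5 there is a least $\mathcal S$-free $x$. Minimality gives $|x|_D\le\mu$. Since $x$ is not equivalent to a member of $F$, also $|x|_D\ge\mu$. If almost all values of $x$ are infinite, we are done. Otherwise $\mu=|x|_D\le|\omega|_D\le\mu$, and the ultrapower of $\omega$ serves.

For the last sentence, note that $\zeta<\ell\le\kappa^{++}$ implies $|\zeta|_D\le2^\kappa$. $\blacksquare_{2.1}$

**Remark 2.1A.** By 1.5, this includes the representation theorem of [Sh589, §6]. The gain comes from clause (b) of 1.4. For singular strong limit cardinals, the connection between such representations and weak normality appears in [GaSh].

**Claim 2.2.** *Suppose $D$ has no least function at $\theta$. Let $\chi>\kappa$ have cofinality $\theta$, with $\nu^\kappa<\chi$ for all $\nu<\chi$. Then $\operatorname{Car}_D$ is disjoint from $[\chi,\chi^\theta)$.*

*Proof.* Here $\theta\le\kappa$, since the constant $\kappa^+$ is a least $\kappa^+$-bound. Choose $\langle\chi_\xi:\xi<\theta\rangle$ increasing and cofinal in $\chi$, with $\chi_\xi^\kappa=\chi_\xi$. For $\varepsilon<\theta$, fix an injection $\pi_\varepsilon:\prod_{\xi<\varepsilon}\chi_\xi\to\chi_\varepsilon$.

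Suppose $|f|_D\ge\chi$. Then $\chi_\xi<_Df$ for all $\xi$, so
$$h(i)=\min(\{\xi<\theta:f(i)\le\chi_\xi\}\cup\{\theta\})$$
is a $\theta$-bound. Take a $\theta$-bound $g<_Dh$ with all values below $\theta$. Then $\chi_{g(i)}<f(i)$ for almost all $i$. The map
$$x\longmapsto\langle\pi_{g(i)}(x\restriction g(i)):i<\kappa\rangle/D$$
sends $\prod_{\xi<\theta}\chi_\xi$ to classes below $f/D$. It is one-to-one because $g$ is a $\theta$-bound. Hence $|f|_D\ge\chi^\theta$. $\blacksquare_{2.2}$

**Conclusion 2.3.** *Theorem B(2) holds.*

*Proof.* If $\operatorname{lf}(D)=\theta$, use 1.2(2) and 2.1. Otherwise let $\chi>\kappa$ be a strong limit cardinal of cofinality $\theta$. Then $\chi^{<\theta}=\chi>2^\kappa$, but $\chi\notin\operatorname{Car}_D$ by 2.2. $\blacksquare_{2.3}$

The case $\sigma=\rho^+$ of the next theorem is due to Kanamori and Ketonen ([Kn], [Kt], building on [BK]).

**Theorem 2.4.** *Let $\sigma$ be regular and $\aleph_0\le\rho<\sigma$. If $D$ is $(\rho^+,\sigma)$-regular but not $(\rho,\sigma)$-regular, then $D$ has a least function at $\sigma$.*

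*Proof.* There is a tube $s$ with $s(i)\subseteq\sigma$, $|s(i)|\le\rho$, and $\xi\in_Ds$ for all $\xi<\sigma$. Write $s(i)$ as an increasing union of sets $s(i,\alpha)$ for $\alpha<\rho$, each of size $<\rho$. For $a\in{}^\kappa\rho$, let $s_a(i)=s(i,a(i))$. For $\xi<\sigma$, choose $a_\xi$ with $\xi\in_Ds_{a_\xi}$, and write $t_\xi=s_{a_\xi}$.

$(*)_1$ If $x\in_Ds$, then $x\in_Dt_\xi$ for some $\xi$.

[Why? We have $x\in_Ds_a$ for some $a$. If $a_\xi\le_Da$ for all $\xi$, then the sets $\{i:\xi\in s_a(i)\}$ witness $(\rho,\sigma)$-regularity. So $a<_Da_\xi$ for some $\xi$.]

$(*)_2$ For each $\xi$ there is a club $C_\xi\subseteq\sigma$ such that, for every club $C'\subseteq\sigma$, we have $t_\xi(i)\cap C_\xi\subseteq C'$ for almost all $i$.

[Why? Otherwise choose decreasing clubs $\langle E_\zeta:\zeta<\sigma\rangle$, taking intersections at limits, such that each set $\{i:t_\xi(i)\cap(E_\zeta\setminus E_{\zeta+1})\ne\emptyset\}$ is in $D$. Each $i$ lies in at most $|t_\xi(i)|<\rho$ of these sets. So again $D$ would be $(\rho,\sigma)$-regular.]

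Let $C$ be the diagonal intersection of the $C_\xi$. Let $C'$ be the club of its limit points, and let $A=C\setminus C'$. Since $A$ is unbounded, $g(i)=\sup(s(i)\cap A)$ is a $\sigma$-bound.

Suppose there is a $\sigma$-bound $g'<_Dg$. Then
$$h(i)=\min\big((s(i)\cap A)\setminus g'(i)\big)$$
is defined for almost all $i$ and is a $\sigma$-bound. By $(*)_1$, $h\in_Dt_\xi$ for some $\xi$. For almost all $i$ we have $\xi<h(i)\in C$, so $h(i)\in C_\xi$. By $(*)_2$, $h(i)\in C'$ for almost all $i$. This contradicts $h(i)\in A$. Thus $g$ is a least $\sigma$-bound. $\blacksquare_{2.4}$

**Conclusion 2.5.** *If $\theta<\aleph_\omega$, then $\operatorname{lf}(D)=\theta$. Theorem B(1) holds.*

*Proof.* If $\theta=\aleph_0$, then $D$ is $\aleph_1$-complete and $<_D$ is well founded. Let $\theta=\aleph_n$ with $n>0$. If the constant $\theta$ is a least $\theta$-bound, we are done. Otherwise there is a $\theta$-bound $h$ with values below $\theta$, and the sets $\{i:\xi<h(i)\}$ show that $D$ is $(\aleph_n,\theta)$-regular. Since $D$ is not $(\aleph_0,\theta)$-regular, 2.4 applies with $\rho=\aleph_m$ for some $m<n$.

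For B(1), one inclusion is 1.2(2). Conversely, let $\mu^{<\theta}=\mu\ge|\omega|_D$. If $|\aleph_m|_D\le\mu$ for all $\aleph_m<\theta$, use 2.1. Otherwise $|\aleph_m|_D\le\mu<|\aleph_{m+1}|_D$ for some $m$. Every class below $\aleph_{m+1}$ has at most $|\aleph_m|_D$ predecessors, so $|\aleph_{m+1}|_D\le(|\aleph_m|_D)^+$. Hence $\mu=|\aleph_m|_D$. $\blacksquare_{2.5}$

## §3 A small ultrapower of $\omega_1$

**Notation 3.0.** $\operatorname{Fn}(X,2)$ is the set of finite partial functions from $X$ to $2$. Let $\mathbb C={}^{<\omega}\omega_1$, and let $\mathbb C_\zeta={}^{<\omega}\zeta$ for $0<\zeta<\omega_1$. All are ordered by extension. Let $\mathbb Q_\lambda=\mathbb C\times\operatorname{Fn}(\lambda,2)$.

**Theorem 3.1.** *Assume:*

(a) *there is a normal ideal $I$ on $\omega_1$ such that $\mathcal P(\omega_1)/I$ has a dense subset of size $\aleph_1$;*

(b) *$2^\nu=\nu^+$ for all $\nu\ge\aleph_1$;*

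(c) *$\square_\nu$ holds for all singular $\nu$.*

*Let $\chi$ be singular of cofinality $\aleph_1$. After forcing with $\operatorname{Fn}(\chi,2)$ there is a uniform ultrafilter $D$ on $\omega_1$ with*
$$|\omega|_D=|\omega_1|_D=2^{\aleph_0}=\chi<\chi^+=2^{\aleph_1}.$$

**Remark 3.1A.** Theorem A follows by taking $\chi=\aleph_{\omega_1}$, since the consistency of (a) gives that of (a)–(c). Indeed, force with $\operatorname{Col}(\omega_2,2^{\aleph_1})$. This adds no subsets of $\omega_1$ and so preserves (a). Then pass to $L[A]$, where $A\subseteq\omega_2$ codes $\mathcal P(\omega_1)$ and $I$. There (a) still holds, (b) holds, and (c) holds by the relativized form of Jensen's theorem [Je].

By a theorem of Woodin [Wo], (a) is consistent relative to infinitely many Woodin cardinals.

**Definition 3.2.** A *coherent system* on a set $X$ is a family $\langle b_S:S\in[X]^{\le\aleph_0}\rangle$ such that each $b_S:S\to\omega$ is finite-to-one, and any $b_S,b_T$ differ at only finitely many points of $S\cap T$.

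Such systems were studied by Koszmider [Ko]. The next lemma is the known technique of Jensen matrices (see [To]); we include a proof for completeness.

**Lemma 3.3.** *Under 3.1(b),(c), every set carries a coherent system. The same holds in every c.c.c. extension.*

*Proof.* The second sentence follows from the first. It suffices to consider ordinals, and every new countable set of ordinals is included in an old one, whose function we restrict.

Call a family $\mathcal A$ of countable sets *tame* if for each countable $B$ there is a countable $\mathcal A'\subseteq\mathcal A$ such that every $A\cap B$ with $A\in\mathcal A$ is included in a member of $\mathcal A'$. Each $[Y]^{\le\aleph_0}$ is tame, and a countable union of tame families is tame. Call $X$ *good* if $[X]^{\le\aleph_0}$ has a well-ordered listing, with repetitions allowed, whose proper initial segments are tame.

*A good set carries a coherent system.* Define $b_S$ by induction along the listing, skipping repetitions. Given $S$, choose countably many earlier sets $T_0,T_1,\dots$ such that for every earlier $T$, the set $T\cap S$ lies in some $T_n$. For $x\in S\cap\bigcup_nT_n$, let
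$$b_S(x)=\max(b_{T_n}(x),n),$$
where $n$ is least with $x\in T_n$. On the rest of $S$, let $b_S$ be one-to-one. Then $b_S$ is finite-to-one. It almost agrees with each $b_{T_n}$, and hence with each earlier $b_T$.

*Every set is good.* By concatenating listings we get:

$(*)$ Suppose $\langle X_\alpha:\alpha<\alpha^*\rangle$ are good subsets of $X$, every countable subset of $X$ lies in one of them, and $\bigcup_{\beta<\alpha}[X_\beta]^{\le\aleph_0}$ is tame for all $\alpha<\alpha^*$. Then $X$ is good.

We now use induction on $\nu=|X|$, taking $X=\nu$. For countable $X$, put $X$ first in the listing. If $\operatorname{cf}(\nu)>\aleph_0$, apply $(*)$ with $X_\alpha=\alpha$ for $\alpha<\nu$.

Finally, let $\nu>\operatorname{cf}(\nu)=\aleph_0$, and let $\langle\nu_n:n<\omega\rangle$ be infinite cardinals increasing to $\nu$. Take a $\square_\nu$-sequence $\langle C_\alpha\rangle$ with all order types below $\nu$. List $[\nu]^{\le\aleph_0}$ as $\langle A_\alpha:\alpha<\nu^+\rangle$. Put $X_{0,n}=\emptyset$ and $X_{\alpha+1,n}=X_{\alpha,n}\cup A_\alpha$. For limit $\alpha$, put
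$$X_{\alpha,n}=\begin{cases}\bigcup_{\beta\in C_\alpha}X_{\beta,n}&\text{if }\operatorname{otp}(C_\alpha)\le\nu_n,\\ \emptyset&\text{otherwise.}\end{cases}$$
By induction, $|X_{\alpha,n}|\le\nu_n$, the sets $X_{\alpha,n}$ increase with $n$, and the families $\mathcal A_\alpha=\bigcup_n[X_{\alpha,n}]^{\le\aleph_0}$ increase with $\alpha$.

If $\operatorname{cf}(\alpha)>\aleph_0$, a countable subset of $X_{\alpha,n}$ lies in $X_{\gamma,n}$ for some limit point $\gamma$ of $C_\alpha$, because $C_\gamma=C_\alpha\cap\gamma$. So in this case $\bigcup_{\beta<\alpha}\mathcal A_\beta=\mathcal A_\alpha$. It follows that $\bigcup_{\beta<\alpha}\mathcal A_\beta$ is tame for every $\alpha$. Apply $(*)$ to the sets $X_{\alpha,n}$ in lexicographic order. $\blacksquare_{3.3}$

**Claim 3.4.** *In the extension of 3.1, with $\lambda=\chi^+$, the following holds:*

$(\boxplus_\lambda)$ *There is a $\mathbb Q_\lambda$-name $\dot U$ for an ultrafilter on the ground model's $\mathcal P(\omega_1)$ such that it is forced that $\dot U$ contains the co-countable sets, and that every ground model function $g:\omega_1\to\omega$ is constant on a member of $\dot U$.*

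*Here "ground model" means the model over which $\mathbb Q_\lambda$ is forced.*

*Proof.* This is the usual lifting argument; see [Fo]. Let $V$ satisfy (a)–(c), let $G:\chi\to2$ be generic over $V$, and let $K\times H$ be $\mathbb Q_\lambda$-generic over $V[G]$. By the product lemma, $G\times H$ is generic over $V[K]$.

In $V$, the ideal $I$ is precipitous and $\mathcal P(\omega_1)/I$ is forcing equivalent to $\mathbb C$. So in $V[K]$ there is a generic ultrapower embedding $j:V\to N$, with $N$ transitive and critical point $\omega_1^V$. Since $(\chi^{\aleph_1})^V=\lambda$, there is in $V[K]$ an injection $\pi:j(\chi)\setminus j''\chi\to\lambda$. Define $G^*:j(\chi)\to2$ by
$$G^*(j(\alpha))=G(\alpha),\qquad G^*(\beta)=H(\pi(\beta))\quad\text{for }\beta\notin j''\chi.$$
Then $G^*$ is $\operatorname{Fn}(j(\chi),2)$-generic over $V[K]$, hence over $N$. It extends $j(p)$ for every finite $p\subseteq G$. So $j$ lifts to $j:V[G]\to N[G^*]$. The ultrafilter $\{X:\omega_1^V\in j(X)\}$ is as required. $\blacksquare_{3.4}$

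The main step is the following ZFC statement.

**Lemma 3.5.** *Suppose $\lambda\le2^{\aleph_1}$, $\lambda$ carries a coherent system $\langle b_S\rangle$, and $(\boxplus_\lambda)$ holds. Then there is a uniform ultrafilter $D$ on $\omega_1$ with $|\omega|_D=2^{\aleph_0}$.*

*Proof.* Fix distinct $x_\alpha\in{}^{\omega_1}2$ for $\alpha<\lambda$, and let $T={}^{<\omega_1}2$. Put
$$\mathbb R=\mathbb C\times\mathbb C\times\operatorname{Fn}(T\times\omega,2),\qquad \mathbb R_\zeta=\mathbb C_\zeta\times\mathbb C_\zeta\times\operatorname{Fn}(T\times\omega,2).$$
Then $|\mathbb R|=2^{\aleph_0}$, and each $\mathbb R_\zeta$ satisfies the c.c.c.

*Stage A: two auxiliary ultrafilters.* Let $F$ be a nonprincipal ultrafilter on $\omega$. For $A\subseteq\mathbb R$, let $A^\uparrow$ be the set of $r\in\mathbb R$ extending some member of $A$. Choose an ultrafilter $E$ on the set $\mathbb R$ such that:

$(*)_1$ $A^\uparrow\in E$ whenever $0<\zeta<\omega_1$ and $A$ is a maximal antichain of $\mathbb R_\zeta$.

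[Why is there one? Let $A_l$ be a maximal antichain of $\mathbb R_{\zeta_l}$ for $l\le n$, with $\zeta_0\le\dots\le\zeta_n$. Choose $r_0\in A_0$. Then choose $r_{l+1}\in\mathbb R_{\zeta_{l+1}}$ extending both $r_l$ and a member of $A_{l+1}$. Now $r_n$ lies in every $A_l^\uparrow$. This device comes from [Hu]; see also [JiSh].]

*Stage B: imitating countably many coordinates.* For countable $S\subseteq\lambda$ and $k<\omega$, define
$$m_{S,k}(\alpha)=\max(b_S(\alpha),k)\qquad(\alpha\in S).$$
For $r=(s,t,p)\in\mathbb R$, let $q_{S,k}(r)=(s,h)$, where
$$h(\alpha)=p\big(x_\alpha\restriction t(m),\,m\big),\qquad m=m_{S,k}(\alpha),$$
for those $\alpha\in S$ for which the right side is defined. Only finitely many $\alpha\in S$ have $m_{S,k}(\alpha)<\ell g(t)$. So $h$ is finite and $q_{S,k}(r)\in\mathbb Q_\lambda$. We have:

$(*)_2$ If $r'$ extends $r$, then $q_{S,k}(r')$ extends $q_{S,k}(r)$.

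$(*)_3$ If $S\subseteq S'$ are countable, then for all large enough $k$ and **all** $r\in\mathbb R$, the condition $q_{S',k}(r)$ extends $q_{S,k}(r)$.

[Why $(*)_3$? Let $k$ exceed the values of $b_S$ and $b_{S'}$ at the finitely many points of $S$ where they differ. Then $m_{S,k}=m_{S',k}\restriction S$.]

*Stage C: meeting dense sets.* We prove:

$(*)_4$ For every dense open $O\subseteq\mathbb Q_\lambda$ there are a countable $S\subseteq\lambda$ and $\zeta<\omega_1$ such that, for every $k$, some maximal antichain $A_k$ of $\mathbb R_\zeta$ is mapped into $O$ by $q_{S,k}$.

Let $M$ be a countable elementary submodel of a large enough $H(\Upsilon)$ containing $O$ and $\langle x_\alpha:\alpha<\lambda\rangle$. Let $S=M\cap\lambda$ and $\zeta=M\cap\omega_1$. Then
$$M\cap\mathbb Q_\lambda=\mathbb C_\zeta\times\operatorname{Fn}(S,2).$$
Fix $k$ and write $m(\alpha)$ for $m_{S,k}(\alpha)$. It suffices to extend a given $(s,t,p)\in\mathbb R_\zeta$, within $\mathbb R_\zeta$, to a condition which $q_{S,k}$ maps into $O$.

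First lengthen $t$ so that $\operatorname{Dom}(p)\subseteq T\times\ell g(t)$. Keeping this inclusion, enlarge $p$ so that $(s,h)=q_{S,k}(s,t,p)$ satisfies
$$\operatorname{Dom}(h)=\{\alpha\in S:m(\alpha)<\ell g(t)\}.$$
This needs only finitely many new values.

Since $(s,h)\in M$, it has an extension $(s',h')\in O\cap M$. The set $u=\operatorname{Dom}(h')\setminus\operatorname{Dom}(h)$ is a finite subset of $S$, and $m(\alpha)\ge\ell g(t)$ for $\alpha\in u$. By elementarity there is $\xi<\zeta$ such that the restrictions $x_\alpha\restriction\xi$, for $\alpha\in u$, are distinct.

Let $t'$ be $t$ followed by enough copies of $\xi$ that $m(\alpha)<\ell g(t')$ for all $\alpha\in u$. The pairs $(x_\alpha\restriction\xi,\,m(\alpha))$, for $\alpha\in u$, are distinct and lie outside $\operatorname{Dom}(p)$. Extend $p$ to $p'$ by giving them the values $h'(\alpha)$. Then $(s',t',p')\in\mathbb R_\zeta$, and $q_{S,k}(s',t',p')$ extends $(s',h')$. It therefore lies in $O$, which proves $(*)_4$.

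*Stage D: the ultrafilter.* For $X\subseteq\omega_1$, put $X\in D$ iff for some countable $S\subseteq\lambda$,
$$\Big\{k:\ \{r\in\mathbb R:\ q_{S,k}(r)\Vdash X\in\dot U\}\in E\Big\}\in F.$$
By $(*)_3$, any countable superset of a witness $S$ is again a witness. Hence $D$ is a filter. It is proper and contains the co-countable sets, because this is forced of $\dot U$.

Given $X$, apply $(*)_4$ to the set of conditions deciding "$X\in\dot U$". By $(*)_1$ and $(*)_2$, for every $k$ the condition $q_{S,k}(r)$ decides this statement for $E$-almost all $r$. Since $E$ and $F$ are ultrafilters, $X$ or its complement is in $D$. So $D$ is a uniform ultrafilter.

*Stage E: counting.* Let $g:\omega_1\to\omega$. Apply $(*)_4$ to the dense open set of conditions which force "$g^{-1}\{n\}\in\dot U$" for some particular $n$. We get a countable $S_g$, antichains $A_k$, and functions $v_k:A_k\to\omega$ such that
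$$q_{S_g,k}(r)\Vdash g^{-1}\{v_k(r)\}\in\dot U\qquad(r\in A_k).$$
Call $\langle v_k:k<\omega\rangle$ the *code* of $g$. The set $S_g$ is not part of the code. Each $A_k$ is a countable subset of $\mathbb R$, so there are at most $2^{\aleph_0}$ codes.

Suppose $g$ and $g'$ have the same code, and let $S=S_g\cup S_{g'}$. Let $k$ be large enough for $(*)_3$ to apply to both $S_g\subseteq S$ and $S_{g'}\subseteq S$. If $r$ extends $r_0\in A_k$, then $q_{S,k}(r)$ extends both $q_{S_g,k}(r_0)$ and $q_{S_{g'},k}(r_0)$. It therefore forces
$$\{\xi:g(\xi)=g'(\xi)\}\in\dot U.$$
Since $A_k^\uparrow\in E$ and $F$ is nonprincipal, $g=_Dg'$. Thus $|\omega|_D\le2^{\aleph_0}$.

A uniform ultrafilter on $\omega_1$ is countably incomplete, so 1.2(2) gives the reverse inequality. $\blacksquare_{3.5}$

*Proof of 3.1.* By (b), the ground model satisfies $\chi^{\aleph_0}=\chi$ and $\chi^{\aleph_1}=\chi^+$. So the extension satisfies $2^{\aleph_0}=\chi$ and $2^{\aleph_1}=\chi^+$. By 3.3 and 3.4, Lemma 3.5 applies there with $\lambda=\chi^+$. It gives a uniform $D$ with $|\omega|_D=\chi$.

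By the c.c.c., every function $\omega_1\to\omega_1$ is everywhere below a ground model function $\omega_1\to\omega_1$. There are $\aleph_2$ of those, and each has at most $|\omega|_D$ classes below it. Hence $|\omega_1|_D\le\aleph_2\cdot\chi=\chi$. $\blacksquare_{3.1}$

## §4 Remarks on the assumptions

The following is essentially folklore; compare [JP]. It shows that the cardinal arithmetic in Theorem A is needed.

**Claim 4.1.** *Let $D$ be a uniform ultrafilter on $\omega_1$, and let $\mathfrak c=2^{\aleph_0}$. Then*
$$2^{\aleph_1}=|\omega_1|_D\cdot\operatorname{cf}([\mathfrak c]^{\le\aleph_1},\subseteq).$$
*If $\mathfrak c<\aleph_{\omega_1}$, then $|\omega_1|_D=2^{\aleph_1}$.*

*Proof.* The map $x\mapsto\langle x\restriction\xi:\xi<\omega_1\rangle/D$ is one-to-one on ${}^{\omega_1}2$, so $2^{\aleph_1}\le|\mathfrak c|_D$. The range of any function $\omega_1\to\mathfrak c$ lies in a member of a fixed cofinal subfamily of $[\mathfrak c]^{\le\aleph_1}$. This gives the inequality $\le$, and $\ge$ is clear.

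Suppose $\mathfrak c<\aleph_{\omega_1}$. By induction on $\nu\in[\aleph_1,\mathfrak c]$, we have $\operatorname{cf}([\nu]^{\le\aleph_1},\subseteq)\le\mathfrak c$. At successors above $\aleph_1$, use that sets of size $\aleph_1$ are bounded. At limits the cofinality is countable, so take countable unions of members of the earlier families. Since $|\omega_1|_D\ge\mathfrak c$ by 1.2(2), the conclusion follows. $\blacksquare_{4.1}$

**Discussion 4.2.**

1. By 4.1, a gap of more than one cardinal between $|\omega_1|_D$ and $2^{\aleph_1}$ would require $\operatorname{cf}([\mathfrak c]^{\le\aleph_1},\subseteq)>\mathfrak c^+$, which is a pcf phenomenon. We do not know whether such a gap is consistent.
2. The ultrafilter of Theorem A is not regular. By [DD], its consistency implies that of an inaccessible stationary limit of measurable cardinals. So large cardinals cannot be avoided, though we do not know the exact strength.
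3. For this ultrafilter, Theorem B(1) gives the full answer to Shelah's Question A for infinite factors: $\operatorname{Car}_D=\{\mu\ge\aleph_{\omega_1}:\mu^{\aleph_0}=\mu\}$.
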